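\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Gw}{\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decay of Hardy-weights: an elementary proof]
{On the decay at infinity of Hardy-weights:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{r}\'{\i}k and Pinchover proved that if a quasilinear operator of
$p$-Laplacian type is critical, then each of its Hardy-weights outside a
compact set is integrable at infinity against the $p$-th power of the ground
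state. We derive this theorem directly from the definition of a ground state,
using convexity and a cut-off function of the form $1-\zeta^p$. The proof needs
no gradient bound on null-sequences, no positive solutions and no elliptic
regularity, and it is the same for all $1<p<\infty$.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.}
Primary 47J20; Secondary 35B09, 35J92.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Hardy-weight for a nonnegative operator $L$ is a function $W\gneqq0$ for which
\[
L\,\geq\,W
\]
holds in the sense of energy functionals. The search for the largest such
weights \cite{dfp,dp} leads one to ask how slowly they can decay at infinity.
For the $(p,A)$-Laplacian with a potential in a domain $\Gw\subset\R^N$, an
answer is given by the main theorem of Kova\v{r}\'{\i}k and Pinchover
\cite[Theorem~3.1]{kp}: if $L$ is critical with ground state $\phi$, and $W$ is
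a Hardy-weight outside a compact set $K$, then $W\phi^p$ is integrable near
infinity in $\Gw$. Their result for subcritical operators follows from it, and
so does the fact that null-criticality implies optimality at infinity.

\smallskip

The purpose of this note is to simplify the proof of that theorem. In
\cite{kp}, the Hardy inequality is tested with $f\varphi_n$, where
$\{\varphi_n\}$ is a null-sequence and $f$ is a cut-off function vanishing on
$K$, and Fatou's lemma is applied. We keep this outline. The difficult step in
\cite{kp} is that the cut-off error contains $\nabla\varphi_n$, so one has to
show that $\{\varphi_n\}$ is bounded in $W^{1,p}_\loc(\Gw)$. This is done with
the convergence theory of Pinchover and Psaradakis for the quotients
$\varphi_n/\phi$ \cite[Proposition~4.11 and Theorem~4.12]{pp}, the
Rellich--Kondrachov theorem and, if $p<2$, the local Lipschitz regularity
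of~$\phi$.

We show that this step can be left out altogether. If $f=1-\zeta^p$, then
convexity gives the gradient term in the error a \emph{negative} sign. As a
result the energy functional $Q$ satisfies
\begin{equation}\label{eq-intro}
Q[fu]\,\leq\,Q[u]+C\int_{\operatorname{supp}\zeta}|u|^p\dx
\qquad\forall\,u\in C_c^\infty(\Gw),
\end{equation}
and the right-hand side is bounded along the null-sequence that defines $\phi$.
For locally bounded potentials nothing has to be quoted. For singular ones we
use only the classical Morrey--Adams embedding.

\smallskip

Several earlier arguments are related to ours. Das and Pinchover
\cite[Section~3.1]{dasp} gave a short proof of the subcritical statement, which
ends as ours does. There the Hardy inequality holds in all of $\Gw$, so no
cut-off is needed; the critical theorem is not covered. Versions of the theorem
for the $\mathcal A$-Laplacian and for graphs are in \cite{hpr} and \cite{f}.
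The arguments on graphs, see also \cite[Appendix~A]{fn}, use the nonlinear
ground state representation. For the distance-to-the-boundary weight, Lamberti
and Pinchover \cite{lp} showed, by modifying a positive solution, that an
exterior Hardy inequality becomes global after adding a bounded potential of
compact support. Inequality \eqref{eq-intro} has a similar effect, and for $p=2$
it is a relative of the IMS localization formula \cite[Section~3.1]{cfks}.
Finally, writing $\nabla((1-\zeta^p)u)$ as a convex combination is a known
device for proving Caccioppoli inequalities for minimizers, see e.g.\
\cite{cmm}. Our contribution is to apply it to arbitrary test functions, in
place of the theory of null-sequences.

\smallskip

Section~\ref{s-prelim} fixes the setting. The theorem is proved in
Section~\ref{s-critical}, and its two consequences are recovered in
Section~\ref{s-subcritical}. Section~\ref{s-examples} contains two examples.
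The extension in \cite{kp} to nonsymmetric linear operators is a separate
result, proved with Green functions, and is not considered here.

\section{\bf Preliminaries}\label{s-prelim}

\subsection{Notation}
Throughout, $\Gw$ is a domain in $\R^N$, $N\geq2$, and $1<p<\infty$. We write
$E\Subset F$ if $\overline E$ is a compact subset of the interior of $F$, and we
put $E^c:=\Gw\setminus E$. The notation $g_1\asymp g_2$ means that
$C^{-1}g_2\leq g_1\leq Cg_2$ for some constant $C>0$.

\subsection{The quasilinear setting}
Let $A$ be a measurable symmetric matrix function on $\Gw$, let $V$ be a real
potential, and put $|\xi|_A:=\langle\xi,A(x)\xi\rangle^{1/2}$. The operator and
its energy functional are
\begin{align*}
L(A,V)u&:=-\nabla\cdot\big(|\nabla u|_A^{p-2}A\nabla u\big)+V|u|^{p-2}u,\\
Q_{A,V}[u]&:=\int_\Gw\big(|\nabla u|_A^p+V|u|^p\big)\dx .
\end{align*}
Our standing hypothesis is that of \cite{kp,pp}:
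\begin{equation}\tag{H0}
\begin{gathered}
A\text{ is locally bounded and locally uniformly positive definite,}\\
\text{and } V\in M^q_\loc(p;\Gw).
\end{gathered}
\end{equation}
The local Morrey space $M^q_\loc(p;\Gw)$ consists of those $V$ for which
\[
\sup_{y\in\omega,\ 0<r<d}\ m(r)\int_{\omega\cap B_r(y)}|V|\dx<\infty
\]
for every open $\omega\Subset\Gw$, where $d=\operatorname{diam}\omega$ and
\[
m(r)=\begin{cases}
r^{-N(q-1)/q}\ \text{ with } q>N/p & \text{if } p<N,\\
\big(\log(d/r)\big)^{q(N-1)/N}\ \text{ with } q>N & \text{if } p=N,\\
1 & \text{if } p>N.
\end{cases}
\]
For $p<2$, it is assumed in \cite{kp} that in addition
\begin{equation}\tag{H1}
A\text{ is locally H\"older continuous, and } q>N .
\end{equation}

We use the condition on $V$ only through the following embedding, which is
trivial when $V$ is locally bounded.

\begin{theorem}[{Morrey--Adams; see \cite[Section~1.3]{mz},
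\cite[Theorem~2.4]{pp}}]\label{thm-MA}
Assume {\rm(H0)}. For every domain $\omega\Subset\Gw$ and every $\eps>0$ there
is a constant $C_\eps$ such that
\begin{equation}\label{eq-MA}
\int_\omega|V||v|^p\dx\leq\eps\int_\omega|\nabla v|_A^p\dx
+C_\eps\int_\omega|v|^p\dx\qquad\forall\,v\in W^{1,p}_0(\omega).
\end{equation}
\end{theorem}

\noindent The references state \eqref{eq-MA} with $|\nabla v|$ in place of
$|\nabla v|_A$. This is equivalent, since $|\xi|_A\asymp|\xi|$ in $\omega$.

The next two definitions are those of \cite[Definitions~2.2 and~2.5]{kp}.

\begin{definition}
Let $Q_{A,V}\geq0$ on $C_c^\infty(\Gw)$. A function $W\gneqq0$ in
$M^q_\loc(p;\Gw)$ is a \emph{Hardy-weight} in $\Gw$ if $Q_{A,V-W}\geq0$ on
$C_c^\infty(\Gw)$. The operator $L(A,V)$ is \emph{subcritical} in $\Gw$ if it
has a Hardy-weight in $\Gw$, and \emph{critical} otherwise.
\end{definition}

\begin{definition}\label{def-gs}
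Let $Q_{A,V}\geq0$ on $C_c^\infty(\Gw)$. A \emph{null-sequence} is a sequence of
nonnegative functions $\varphi_n\in C_c^\infty(\Gw)$ such that
$Q_{A,V}[\varphi_n]\to0$ and $\|\varphi_n\|_{L^p(B)}=1$ for some fixed open set
$B\Subset\Gw$. A \emph{ground state} is a positive function
$\phi\in W^{1,p}_\loc(\Gw)$ to which some null-sequence converges in
$L^p_\loc(\Gw)$.
\end{definition}

\section{\bf Main results}\label{s-main}

\subsection{The quasilinear critical case}\label{s-critical}
Given a compact set $K\subset\Gw$, we consider measurable functions $W\geq0$
such that
\begin{equation}\label{eq-hardy}
\int_{K^c}W|u|^p\dx\,\leq\,Q_{A,V}[u]\qquad\forall\,u\in C_c^\infty(K^c).
\end{equation}
The following statement contains \cite[Theorem~3.1]{kp}.

\begin{theorem}\label{thm-main}
Assume {\rm(H0)}, and let $L(A,V)$ be critical in $\Gw$ with ground state
$\phi$. Let $K\Subset\K\Subset\Gw$ be compact sets. Then there is a constant
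$C$ such that every $W\geq0$ satisfying \eqref{eq-hardy} obeys
\[
\int_{\K^c}W\phi^p\dx\,\leq\,C\int_{\K}\phi^p\dx .
\]
In particular, $W\in L^1(\K^c,\phi^p\dx)$.
\end{theorem}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Gw)$ supported in $\K$, with $0\leq\zeta\leq1$,
$\zeta=1$ near $K$, and $\zeta^p$ smooth. (To get the last property, replace
$\zeta$ by $e^{1-1/\zeta}$ on $\{\zeta>0\}$.) Put
\[
f:=1-\zeta^p ,
\]
and let $u\in C_c^\infty(\Gw)$. Where $\zeta>0$, the gradient of $fu$ is the
convex combination
\[
\nabla(fu)=(1-\zeta^p)\,\nabla u+\zeta^p\Big(-\frac{p\,u\nabla\zeta}{\zeta}\Big),
\]
and where $\zeta=0$ it equals $\nabla u$. Since $|\cdot|_A^p$ is convex,
\begin{equation}\label{eq-convex}
|\nabla(fu)|_A^p\,\leq\,|\nabla u|_A^p-|\zeta\nabla u|_A^p
+p^p\,|u\nabla\zeta|_A^p .
\end{equation}
Also $0\leq1-f^p\leq p\,\zeta^p$, by Bernoulli's inequality. Therefore
\begin{equation}\label{eq-diff}
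Q_{A,V}[fu]-Q_{A,V}[u]\,\leq\int_\K\big(p\,|V||\zeta u|^p-|\zeta\nabla u|_A^p
+p^p\,|u\nabla\zeta|_A^p\big)\dx .
\end{equation}
The negative term absorbs the potential. Indeed, \eqref{eq-MA} with
$\omega\supset\K$, $v=\zeta u$ and $\eps=2^{1-p}/p$, together with
$(a+b)^p\leq2^{p-1}(a^p+b^p)$, gives
\[
p\int_\K|V||\zeta u|^p\dx\,\leq\int_\K\big(|\zeta\nabla u|_A^p
+|u\nabla\zeta|_A^p+p\,C_\eps|u|^p\big)\dx .
\]
Now $fu\in C_c^\infty(K^c)$, and $fu=u$ in $\K^c$. So by \eqref{eq-hardy} and
the last two inequalities,
\begin{equation}\label{eq-global}
\int_{\K^c}W|u|^p\dx\,\leq\,Q_{A,V}[fu]\,\leq\,Q_{A,V}[u]+C\int_\K|u|^p\dx ,
\end{equation}
where $C:=(p^p+1)\,\big\||\nabla\zeta|_A\big\|_\infty^p+p\,C_\eps$.

By Definition~\ref{def-gs} there are $\varphi_n\in C_c^\infty(\Gw)$ with
$Q_{A,V}[\varphi_n]\to0$ and $\varphi_n\to\phi$ in $L^p_\loc(\Gw)$. A
subsequence converges almost everywhere. Taking $u=\varphi_n$ in
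\eqref{eq-global} and applying Fatou's lemma proves the theorem.
\end{proof}

\begin{remark}
The statement in \cite{kp} also assumes (H1) when $p<2$, that $K$ is smooth and
of positive measure, and that $\phi$ is normalized. None of this was used. As in
\cite{kp}, the ground state is part of the data of the theorem. We make no claim
about its existence when $p<2$ and (H1) fails.
\end{remark}

\subsection{The quasilinear subcritical case}\label{s-subcritical}
For completeness we recover \cite[Theorem~3.2 and Corollary~3.4]{kp}. Both
reductions to Theorem~\ref{thm-main} are due to Kova\v{r}\'{\i}k and Pinchover.

A positive weak solution $\phi$ of $L(A,V)u=0$ in $K^c$ has \emph{minimal growth
at infinity} in $\Gw$ if the following holds. Whenever $K_1$ is a smooth compact
set with $K\Subset K_1\Subset\Gw$, and $v$ is a positive supersolution in
$K_1^c$, continuous up to $\partial K_1$, the inequality $\phi\leq v$ on
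$\partial K_1$ implies $\phi\leq v$ in $K_1^c$.

\begin{theorem}\label{thm-sub}
Assume {\rm(H0)}, and also {\rm(H1)} if $p<2$. Let $L(A,V)$ be subcritical in
$\Gw$, and let $K\Subset\K\Subset\Gw$ be compact sets, $K$ having nonempty
interior. Let $\phi$ be a positive solution of $L(A,V)u=0$ in $K^c$ of minimal
growth at infinity in $\Gw$. Then every $W\geq0$ satisfying \eqref{eq-hardy},
and in particular every Hardy-weight in $\Gw$, belongs to
$L^1(\K^c,\phi^p\dx)$.
\end{theorem}

\begin{proof}
By \cite[Proposition~4.19]{pp} there is a smooth $V_c\geq0$, supported in $K$,
such that $L(A,V-V_c)$ is critical in $\Gw$. By \cite[Main Theorem]{pp} this
operator has a ground state $\psi$, which is a positive solution of
$L(A,V-V_c)u=0$ in $\Gw$. Since $V_c=0$ in $K^c$, inequality \eqref{eq-hardy}
holds with $V-V_c$ in place of $V$. Theorem~\ref{thm-main} then gives
$W\psi^p\in L^1(\K^c)$.

Choose a smooth compact set $K_1$ with $K\Subset K_1\Subset\K$. Solutions are
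continuous \cite[Section~2.3]{pp}, so $\phi\leq c\,\psi$ on $\partial K_1$ for
some $c>0$. By minimal growth, $\phi\leq c\,\psi$ in $K_1^c\supset\K^c$.
\end{proof}

\begin{corollary}[Null-criticality implies optimality at infinity]
Assume {\rm(H0)}. Let $W$ be a Hardy-weight for $L(A,V)$ in $\Gw$ such that
$L(A,V-W)$ is critical with ground state $\phi$, and
$\int_\Gw W\phi^p\dx=\infty$. Then for every $\lambda>1$ and every compact
$K\subset\Gw$, the functional $Q_{A,V-\lambda W}$ takes a negative value on
$C_c^\infty(K^c)$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm-main} applies to the potential $V-W$ and the weight
$(\lambda-1)W$. Thus $W\phi^p\in L^1(\K^c)$, where $\K$ is any compact set with
$K\Subset\K\Subset\Gw$. Take $\chi\in C_c^\infty(\Gw)$ with $\chi=1$ on $\K$.
Inequality \eqref{eq-MA}, with $W$ in place of $V$ and $v=\chi\phi$, shows that
$W\phi^p\in L^1(\K)$ too. This is a contradiction.
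\end{proof}

\section{\bf Examples}\label{s-examples}

In both examples $\Gw=\R^N$, $V=0$ and $\phi=1$. Theorem~\ref{thm-MA} is then
not needed: \eqref{eq-hardy}, \eqref{eq-diff} and Fatou's lemma give
\begin{equation}\label{eq-free}
\int_{\K^c}W\dx\,\leq\,p^p\int_{\K}|\nabla\zeta|_A^p\dx .
\end{equation}

\subsection{Example 1}
Let $A$ be the identity matrix and $p>N$, so that $L(A,0)=-\Delta_p$ is critical
with ground state $1$. If $W$ satisfies \eqref{eq-hardy} with
$K=\overline{B_{R_0}(0)}$, then it does so with $K=\overline{B_R(0)}$ for all
$R\geq R_0$. Rescaling a fixed $\zeta$ in \eqref{eq-free} gives a rate of decay:
\[
\int_{|x|>2R}W\dx\,\leq\,C(N,p)\,R^{N-p}\qquad\forall\,R\geq R_0 .
\]
The classical Hardy-weight $\big(\frac{p-N}{p}\big)^p|x|^{-p}$ shows that the
exponent is sharp.

\subsection{Example 2}
Let $1<p<2$, and let $A$ be any measurable symmetric matrix function with
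$|\xi|_A^p\asymp(1+|x|)^{-N}|\xi|^p$. Then (H0) holds, whereas (H1) in general
does not. Take $0\leq\eta\in C_c^\infty(\R^N)$ with $\eta=1$ on $B_1(0)$, and put
$\varphi_n(x):=\eta(x/n)$. Then $Q_{A,0}[\varphi_n]\asymp n^{-p}\to0$, and
$\varphi_n=1$ on $B_n(0)$. Hence $L(A,0)$ is critical with ground state $1$, and
\eqref{eq-free} holds for every $W\geq0$ satisfying \eqref{eq-hardy}.

\end{document}
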